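\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bom}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singular Abreu equations without smallness]{Singular Abreu equations without smallness: solvability and the critical growth in the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

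\begin{abstract}
We solve the second boundary value problem for singular Abreu equations, in all dimensions and with no smallness condition, when the right-hand side is nonpositive and grows at most linearly in the Hessian and its cofactor matrix. In dimensions $n\geq 18$, linear growth in the Hessian cannot be replaced by any higher power. In every dimension $n\geq 3$, some smooth nonpositive right-hand side admits no solution, so the smallness condition in a theorem of Le cannot be dropped in general.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

This paper asks for which right-hand sides one can find a uniformly convex solution $u$ of the second boundary value problem
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}w_{ij}&=\gamma F(\cdot,u,Du,D^2u)\quad&&\text{in }\Omega,\\
w&=(\det D^2u)^{-1}&&\text{in }\Omega,\\
u&=\varphi&&\text{on }\p\Omega,\\
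w&=\psi&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
Throughout, $\Omega\subset\R^n$ is a smooth, bounded, uniformly convex domain, $\gamma>0$, and $\inf_{\p\Omega}\psi>0$. We write $U=(U^{ij})=\cof D^2u$ and $(u^{ij})=(D^2u)^{-1}$, and we sum over repeated indices. We abbreviate $F[u]=F(\cdot,u,Du,D^2u)$ and denote Abreu's operator \cite{Ab} by $\A(u)=U^{ij}w_{ij}$. Right-hand sides containing $D^2u$ appear when variational problems with a convexity constraint, such as the Rochet--Chon\'e model \cite{RC}, are approximated by fourth order equations; see \cite{Le20}.

Le \cite[Theorem 1.1]{Le21} considered an arbitrary smooth $F$ with $F[u]\leq0$ for all convex $u$. He proved that, for $n\geq3$, problem \eqref{Abreu} is solvable when $\gamma$ is small. The solution is unique if
\begin{equation}\label{mono}
\int_\Omega (F[u]-F[v])(u-v)\,dx\geq0\quad\text{for all }u,v\in C^2(\bom)\text{ with }u=v\text{ on }\p\Omega .
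\end{equation}
He raised the problem of removing the smallness of $\gamma$ \cite[Remark 1.2]{Le21}.

This has since been done for particular $F$. After the two-dimensional results of \cite{Le20,LZ}, Kim, Le, Wang and Zhou \cite{KLWZ} treated $F[u]=-\dv (DG(Du))+c(x,u)$, with $G$ convex and $c\leq0$, in all dimensions. They also treated $F[u]=-\Delta u+\mathbf b\cdot Du+c(x)$ for $n\geq3$. Cui, Wang and Zhou \cite{CWZ} and Gu and Le \cite{GL} proved interior and global H\"older estimates, respectively, for linearized Monge--Amp\`ere equations whose right-hand sides are measures with controlled growth on sections, such as $\Delta u$. Gu and Le deduced the solvability of further singular Abreu equations. H\"older estimates for right-hand sides that are divergences of bounded vector fields were obtained in \cite{CGLWZ}. We know of no earlier nonexistence result with $F\leq0$.

Our first theorem asks only for a bound on the size of $F$.

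\begin{thm}\label{thm_ex}
Let $n\geq2$, $\beta\in(0,1)$, $\varphi\in C^{4,\beta}(\bom)$ and $\psi\in C^{2,\beta}(\bom)$. Let $F(x,z,\bp,\br)$ be locally $C^\beta$ for $x\in\bom$, $z\in\R$, $\bp\in\R^n$ and positive definite $\br$. Assume that, for all such arguments,
\begin{equation}\label{growth}
-\omega(|z|+|\bp|+\det\br)\,(1+\tr\br+\tr\cof\br)\leq F(x,z,\bp,\br)\leq\Lambda(1+|z|+|\bp|)^\theta,
\end{equation}
where $\omega\geq0$ is nondecreasing, $\Lambda\geq0$, $0\leq\theta\leq1$ and $\theta<n-1$. Then, for every $\gamma>0$, problem \eqref{Abreu} has a uniformly convex solution $u\in C^{4,\beta}(\bom)$.
\end{thm}

\begin{rem}
The theorem applies to $F[u]=-|D^2u|$, and to $F[u]=-a^{ij}(x,u,Du)u_{ij}$ with locally H\"older $(a^{ij})\geq0$. For $n\geq 3$ it applies to $F[u]=-\dv(a(x)(Du-x))+a(x)$, which comes from the Rochet--Chon\'e model with quadratic cost and any weight $0\leq a\in C^{1,\beta}(\bom)$. It contains the $C^{4,\beta}$ existence statements of \cite[Theorems 1.1 and 1.2]{KLWZ}, but not their results for unbounded right-hand sides.
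\end{rem}

Under the uniqueness hypothesis of \cite{Le21}, neither smallness nor a growth assumption is needed.

\begin{cor}\label{cor_mono}
Let $n,\beta,\varphi,\psi$ be as in Theorem \ref{thm_ex}. Let $F$ be smooth, with $F[u]\leq0$ for all convex $u\in C^2(\bom)$, and assume \eqref{mono}. Then, for every $\gamma>0$, problem \eqref{Abreu} has exactly one uniformly convex solution in $C^{4,\beta}(\bom)$.
\end{cor}

Our main result is that smallness cannot be removed in general, and that in high dimensions the linear growth in Theorem \ref{thm_ex} is the optimal power.

\begin{thm}\label{thm_non}
In each of the following cases there are $\varphi,\psi\in C^\infty(\bom)$ with $\psi>0$, and a smooth function $\Phi:\bom\times\R\to[0,\infty)$ obeying the stated bound, such that \eqref{Abreu} with $\gamma=1$ and $F[u]=-\Phi(x,\Delta u)$ has no uniformly convex solution in $C^4(\bom)$.
\begin{enumerate}
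\item[(i)] $n\geq18$, $\Omega$ and $k>1$ are arbitrary, and $\Phi(x,t)\leq C(1+|t|)^k$.
\item[(ii)] $n\geq5$, $\Omega$ is arbitrary, and $\Phi(x,t)\leq C(1+|t|)^{k}$ for some $k=k(n)$.
\item[(iii)] $n\geq3$, $\Omega$ is suitably chosen, and $\Phi(x,t)\leq C\exp(C|t|^{1/2})$.
\end{enumerate}
\end{thm}

\begin{rem}
These right-hand sides satisfy the hypotheses of \cite[Theorem 1.1]{Le21}, so the same problems are solvable for small $\gamma$. We do not determine the critical growth for $3\leq n\leq17$, and we do not claim that $18$ is the least dimension in which (i) holds.
\end{rem}

Theorem \ref{thm_non} rests on the fact that a singular, asymptotically self-similar function $u_0$ with $\A(u_0)\leq0$ can be made to exclude all classical solutions. Let $\M$ be a matrix with $\M+\M^T>0$, and put
\[T_h=e^{(\log h)\M}\quad(h>0),\qquad N=\tr\M .\]
We work in one of two settings, an interior one and a boundary one.
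\begin{enumerate}
\item[(I)] $0\in\Omega$, $\M$ is diagonal with entries in $(0,1)$, its largest entry $a$ exceeds $1/2$, and $N>2$.
\item[(B)] $n\geq3$, $\Omega$ coincides with $\{x_n>|x'|^2\}$ near $0$, and $\M x=\frac12(x-\sigma x_ne_1)$ with $0<\sigma<1$. Here $N=n/2$ and $T_hx=h^{1/2}\big(x-\frac\sigma2(\log h)x_ne_1\big)$.
\end{enumerate}

\begin{prop}\label{prop_rig}
Assume (I) or (B). Let $u_0$ be smooth in a neighborhood of $\bom$ with the origin removed. Suppose that:
\begin{enumerate}
\item[(a)] $D^2u_0>0$ and $\A(u_0)\leq0$ on $\bom\setminus\{0\}$;
\item[(b)] as $h\to0$, $h^{-1}u_0\circ T_h$ converges in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$ to a function with positive definite Hessian;
\item[(c)] $u_0=\varphi$ and $(\det D^2u_0)^{-1}=\psi$ on $\p\Omega\setminus\{0\}$, where $\varphi,\psi\in C^\infty(\bom)$ and $\psi>0$.
\end{enumerate}
Then there is a smooth $\Phi\geq0$ such that \eqref{Abreu} with $\gamma=1$ and $F[u]=-\Phi(x,\Delta u)$ has no uniformly convex solution in $C^4(\bom)$. Moreover, $\Phi\leq C(1+|t|)^{1/(2a-1)}$ in case (I), and $\Phi\leq C\exp(C|t|^{1/2})$ in case (B).
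\end{prop}

Several ideas below come from earlier work. In the proof of Theorem \ref{thm_ex}, the bounds for $u$ and $Du$ follow the scheme of \cite{CW,Le16}, and the use of $|Du|^2$ to absorb $\Delta u$ comes from \cite{LZ,KLWZ}. When $|F|\leq C(1+\Delta u)$, the H\"older estimate for $w$ can also be read off from \cite{GL}; we give a short direct proof. Proposition \ref{prop_rig} starts from the uniqueness argument of \cite[Lemma 4.5]{Le20}. Ruling out classical solutions by means of a singular one is familiar from semilinear equations \cite{BV}. Anisotropically homogeneous examples for the Monge--Amp\`ere equation appear in \cite{W}, and the logarithmic shear in (B) is the one allowed by Savin's localization theorem \cite{S}.

Section \ref{sec_pf} proves Theorem \ref{thm_ex}, Corollary \ref{cor_mono}, Proposition \ref{prop_rig} and Theorem \ref{thm_non}, in this order.

\section{Proofs of the main results}\label{sec_pf}

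The letters $c,C$ denote positive constants that depend only on the data and may change between lines. We write $d$ for the distance to $\p\Omega$, $\nu$ for the outer normal, and $\ell=\log w$. Since $U$ is divergence free,
\begin{equation}\label{forms}
\A(u)=\p_{ij}u^{ij}=\p_i(u^{ij}\ell_j)=u^{ij}\ell_{ij}+u^{ij}\ell_i\ell_j .
\end{equation}
If $T$ is linear and invertible and $h>0$, then $\A(h^{-1}u\circ T)=h\,\A(u)\circ T$. If $\phi=0$ on $\p\Omega$, two integrations by parts give
\begin{equation}\label{parts}
\int_\Omega\phi\,\A(u)=\int_\Omega u^{ij}\phi_{ij}-\int_{\p\Omega}w\,U^{\nu\nu}\phi_\nu .
\end{equation}
Here $U^{\nu\nu}=U^{ij}\nu_i\nu_j$ is the determinant of the restriction $D^2_\tau u$ of $D^2u$ to the tangent plane. If $u=\tilde u$ on $\p\Omega$, then
\begin{equation}\label{tang}
D^2_\tau u=D^2_\tau\tilde u+(u-\tilde u)_\nu\,\mathrm{II},
\end{equation}
where $\mathrm{II}>0$ is the second fundamental form.

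Now let $u,u_0$ be uniformly convex with the same boundary data $\varphi,\psi$, and let $v=u_0-u$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $(D^2u_0)^{-1}D^2u$, and set
\[\mathcal E:=(u^{ij}-u_0^{ij})v_{ij}=\sum_i(\lambda_i+\lambda_i^{-1}-2)\geq0 .\]
By \eqref{tang}, $(U^{\nu\nu}-U_0^{\nu\nu})v_\nu\leq0$. Hence \eqref{parts} yields, for every smooth $\zeta\geq0$,
\begin{equation}\label{energy}
\int_\Omega\zeta\mathcal E\leq\int_\Omega\zeta v\,(\A(u)-\A(u_0))-\int_\Omega(u^{ij}-u_0^{ij})(2\zeta_iv_j+\zeta_{ij}v).
\end{equation}
Only the smoothness of $u$ and $u_0$ near the support of $\zeta$ is used here.

\begin{proof}[Proof of Theorem \ref{thm_ex}]
We absorb $\gamma$ into $F$ and prove a priori estimates for a uniformly convex solution $u\in C^{4,\beta}(\bom)$. Fix a smooth, uniformly convex defining function $b$ of $\Omega$, so that $-b$ is comparable to $d$. Fix also a uniformly convex $\tilde u=\varphi+Cb$.

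\smallskip
\emph{Step 1: $|u|\leq C$.} By convexity, $u\leq\max\varphi$. Let $v=\tilde u-u$ attain its maximum $m$ at $x_0$, and suppose that $m$ is large. Write $x\in\Omega$ as $(1-s)y+sx_0$ with $y\in\p\Omega$, so that $s\geq cd(x)$. Then
\[u(x)\leq(1-s)\tilde u(y)+s\tilde u(x_0)-sm\leq\tilde u(x)+Cs-sm .\]
Thus $v\geq cmd\geq0$ and $-v_\nu\geq cm$. By \eqref{tang}, $U^{\nu\nu}\geq cm^{n-1}$. Since $u^{ij}v_{ij}\geq-n$, \eqref{parts} and \eqref{growth} give
\[cm^n-n|\Omega|\leq\int_\Omega vF[u]\leq\Lambda m\int_\Omega(1+|u|+|Du|)^\theta\leq Cm^{1+\theta}.\]
The last inequality uses $\theta\leq1$ and the bound $\int_\Omega|Du|\leq C\osc u$ for convex functions. As $1+\theta<n$, we get $m\leq C$. This step uses only the upper bound in \eqref{growth}.

\smallskip
\emph{Step 2: $|Du|\leq C$ and $w\geq c$.} Step 1 and convexity give $|Du|\leq C/d$, so $F[u]\leq C/d$. The convex function $\Psi=-(-b)^{1/n}$ satisfies
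\[\det D^2\Psi\geq c|b|^{1-n}\big(1+|Db|^2/|b|\big)\geq cd^{-n}.\]
Let $\psi_0=\min_{\p\Omega}\psi$. On $\{w<\psi_0\}$ we have $\det U=w^{1-n}\geq c$, and so
\[U^{ij}\Psi_{ij}\geq n(\det U\det D^2\Psi)^{1/n}\geq c/d.\]
For large $A$, therefore, $U^{ij}(w-A\Psi)_{ij}<0$ on this set. It follows that $w-A\Psi$ cannot have a minimum below $\psi_0$, so $w\geq\psi_0-Cd^{1/n}$.

In particular, $\det D^2u\leq C$ in a strip $\{d<c\}$. By Step 1 and the comparison principle, $u\geq\tilde u+Cb$ in this strip, so $u_\nu\leq C$. Convexity gives $u_\nu\geq-C$, and then $|Du|\leq C$ in $\Omega$.

Now $F[u]\leq C$. By \eqref{forms}, $u^{ij}(\ell-Au)_{ij}\leq F[u]-nA<0$ for large $A$. Thus $\ell-Au$ is minimized on $\p\Omega$, and $w\geq c$. From \eqref{growth} we conclude that
\begin{equation}\label{Fbound}
-C_1(1+\Delta u+\tr U)\leq F[u]\leq C_1 .
\end{equation}

\smallskip
\emph{Step 3: $w\leq C$.} Differentiating $\log\det D^2u=-\ell$ gives, for any constant vector $\bp_0$,
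\begin{equation}\label{grad}
u^{ij}\p_{ij}|Du-\bp_0|^2=2\Delta u-2(Du-\bp_0)\cdot D\ell .
\end{equation}
Let $Z=\ell+\frac\kappa2|x|^2+\frac{C_1}2|Du|^2$, where $\kappa>0$ is such that $\kappa|x|^2\leq1/2$ in $\Omega$. At an interior maximum of $Z$ we have $D\ell+C_1D^2u\,Du=-\kappa x$. At this point, \eqref{forms}, \eqref{Fbound} and \eqref{grad} give
\begin{align*}
0\geq u^{ij}Z_{ij}&=F[u]+C_1\Delta u+\kappa u^{ii}-\kappa^2u^{ij}x_ix_j-\kappa C_1x\cdot Du\\
&\geq\Big(\frac\kappa2w-C_1\Big)\tr U-C .
\end{align*}
Since $w\tr U\geq nw^{1/n}$, this bounds $w$ at that point. Hence $Z\leq C$, and $w\leq C$ in $\Omega$.

\smallskip
\emph{Step 4: $w$ is H\"older continuous.} For $y\in\Omega$, let
\[S(y,h)=\{x\in\bom:\ u(x)<u(y)+Du(y)\cdot(x-y)+h\},\]
and let $\bar h(y)$ be the largest $h$ with $S(y,h)\subset\Omega$. Since $c\leq\det D^2u\leq C$, the following facts hold for some $\alpha\in(0,1)$ and all $t\in(0,1)$.
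\begin{enumerate}
\item[(1)] $\|u\|_{C^{1,\alpha}(\bom)}\leq C$ and $\bar h(y)\geq cd(y)^2$. See \cite[Theorem 9.5]{Le24} and \cite[Proposition 3.2]{LS}. The quadratic separation on $\p\Omega$ assumed there holds by \cite[Proposition 3.2]{S}.
\item[(2)] $\diam S(y,t\bar h(y))\leq Ct^\alpha$. This is Caffarelli's strict convexity; see \cite[Chapter 5]{Le24}.
\item[(3)] If $U^{ij}f_{ij}=0$ in $S(y,h)\Subset\Omega$, then $\osc_{S(y,th)}f\leq Ct^\alpha\osc_{S(y,h)}f$; see \cite{CG}.
\end{enumerate}

Put $L=u^{ij}\p_{ij}$. By \eqref{Fbound}, $|Lw|\leq C(\Delta u+u^{ii})$, and also $u^{ii}\geq c$. Let $x_0\in\bom$ and $\bp_0=Du(x_0)$. Suppose that $|x-x_0|+|Du-\bp_0|\leq\delta\leq C$ on an open set $G\subset\Omega$. On $G$,
\[2|(Du-\bp_0)\cdot D\ell|\leq\Delta u+\delta^2u^{ij}\ell_i\ell_j.\]
By \eqref{forms} and \eqref{grad}, it follows that
\[L\big(|Du-\bp_0|^2-\delta^2\ell\big)\geq\Delta u-\delta^2F[u]\geq\Delta u-C .\]
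So, for suitable constants $A,B$, the function $P=B(|Du-\bp_0|^2-\delta^2\ell)+A|x-x_0|^2$ satisfies
\begin{equation}\label{P}
L(P\pm w)\geq0\quad\text{and}\quad|P|\leq C\delta^2\quad\text{in }G .
\end{equation}

First let $x_0\in\p\Omega$. Choose coordinates with $x_0=0$ and $\Omega\subset\{x_n\geq c|x|^2\}$. For $s\leq1$, take $G=\Omega\cap B_s$ and $\delta=Cs^\alpha$. The subsolutions $P\pm(w-\psi(0))-Cs^\alpha-Cx_n/s^2$ are nonpositive on $\p G$, and hence in $G$. Choosing $s=|x|^{1/3}$, we obtain
\begin{equation}\label{bdry}
|w(x)-w(x_0)|\leq C|x-x_0|^{\alpha/3}\quad\text{for }x\in\bom,\ x_0\in\p\Omega .
\end{equation}

Next let $x_0=y\in\Omega$ and $G=S(y,t\bar h(y))$. By (1) and (2), we may take $\delta=Ct^{\alpha^2}$. Let $Lf=0$ in $G$, with $f=w$ on $\p G$. By \eqref{P}, $|w-f|\leq C\delta^2$. Then (3) shows that the oscillation of $w$ on $S(y,t^2\bar h(y))$ is at most $Ct^{\alpha^2}$. Since $x\in S(y,C|x-y|)$, this gives
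\[|w(x)-w(y)|\leq C\big(|x-y|/d(y)^2\big)^{\alpha^2/2}.\]
We use this bound when $|x-y|\leq d(y)^3$. Otherwise we use \eqref{bdry} at the boundary point nearest to $y$. Together they bound $w$ in $C^{\alpha'}(\bom)$ for some $\alpha'\in(0,1)$.

\smallskip
\emph{Step 5: conclusion.} The global Schauder estimate for the Monge--Amp\`ere equation \cite{TW} gives $\|u\|_{C^{2,\alpha'}(\bom)}\leq C$, and hence $D^2u\geq cI_n$. Thus $F[u]$ is bounded in a H\"older space. Applying the linear Schauder estimates alternately to the equations for $w$ and $u$, we find $\|u\|_{C^{4,\beta}(\bom)}\leq C$.

These estimates are uniform when $(F,\psi)$ is replaced by $(tF,t\psi+1-t)$ with $t\in[0,1]$. Given a positive $\hat w\in C^\beta(\bom)$, let $u\in C^{2,\beta}(\bom)$ be the convex solution of $\det D^2u=1/\hat w$ with $u=\varphi$ on $\p\Omega$ \cite{TW}. Let $\mathcal T_t\hat w$ solve $U^{ij}(\mathcal T_t\hat w)_{ij}=tF[u]$ with boundary value $t\psi+1-t$.

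This is a compact homotopy on the closure of $\{\hat w>1/R,\ \|\hat w\|_{C^\beta}<R\}$, and $\mathcal T_0\equiv1$. Its fixed points give $C^{4,\beta}$ solutions, so for large $R$ none of them lies on the boundary of this set. By the Leray--Schauder degree, $\mathcal T_1$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mono}]
Uniqueness follows from \eqref{mono} and \eqref{energy} with $\zeta=1$. For existence, it suffices to show that $F$ is affine in $\br$, since \eqref{growth} then holds.

Let $Q$ be a quadratic polynomial and $\xi\in\R^n$. Let $\eta,\zeta\in C_c^\infty(\Omega)$, with $\zeta=1$ near the support of $\eta$. We apply \eqref{mono} twice, each time with $v=Q$.

First take $u=Q+t\eta\cos(\xi\cdot x/\e)$. Multiply by $\e^2/t^2$, and let $t\to0$ and then $\e\to0$. As $Q$ and $\eta$ are arbitrary, this gives $F_{r_{ij}}\xi_i\xi_j\leq0$ everywhere.

Next take $u=Q+t\eta-\tau\e^2\zeta\cos(\xi\cdot x/\e)$. Let $\e\to0$, divide by $|t|$, and let $t\to0$ from both sides. This gives
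\[\frac1{2\pi}\int_0^{2\pi}F(x,z,\bp,\br+\tau\cos s\;\xi\otimes\xi)\,ds=F(x,z,\bp,\br).\]
Expanding in $\tau$, we see that $F$ is affine along the direction $\xi\otimes\xi$.

Hence, for each orthonormal basis $(\xi^i)$, the function $f(\lambda)=F(x,z,\bp,\sum_i\lambda_i\xi^i\otimes\xi^i)$ is affine and nonincreasing in each $\lambda_i$ separately. Each derivative $\p_if$ is then separately affine and of one sign on $\R^n$, so it is constant. Therefore
\[F(x,z,\bp,\br)=F(x,z,\bp,0)+F_{r_{ij}}(x,z,\bp,0)r_{ij}.\qedhere\]
\end{proof}

For $x\neq0$, let $H(x)$ be the unique $h>0$ with $|T_h^{-1}x|=1$. The function $H$ is smooth, $H\circ T_h=hH$, and the set $\{H<h\}$ has measure $|B_1|h^N$.

\begin{proof}[Proof of Proposition \ref{prop_rig}]
Let $\mu=-\A(u_0)\geq0$. By (b) and scaling, near the origin we have
\begin{equation}\label{scal}
|u_0|\leq CH,\quad|Du_0|\leq CH\|T_H^{-1}\|\leq C,\quad\mu\leq C/H,\quad\Delta u_0\geq cH\|T_H^{-1}\|^2 .
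\end{equation}
Thus $\Delta u_0\geq cH^{1-2a}$ in case (I), and $\Delta u_0\geq c\log^2H$ in case (B). In both cases $\Delta u_0\to\infty$ at $0$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For $K\geq4$, define
\[\Phi(x,t)=\mu(x)\,\chi\Big(\frac{Kt}{\Delta u_0(x)}\Big),\qquad\Phi(0,t)=0 .\]
This function vanishes near $\{0\}\times\R$, so it is smooth on $\bom\times\R$. Where $\Phi\neq0$ we have $\Delta u_0\leq2Kt$, so \eqref{scal} gives the stated growth bounds.

Suppose that $u$ is a solution. From here on, constants are independent of $u$ and $K$. Put
\[v=u_0-u,\qquad E=\int_\Omega\mathcal E,\qquad\mathcal O=\{x\in\Omega\setminus\{0\}:\ K\Delta u<\Delta u_0\}.\]
Since $F\leq0$, Step 1 of the proof of Theorem \ref{thm_ex} gives $|v|\leq C$.

\smallskip
\emph{Step 1: the energy inequality.} Use \eqref{energy} with $\zeta=\zeta_1\circ T_h^{-1}$, where $0\leq\zeta_1\leq1$, $\zeta_1=0$ in $B_1$, and $\zeta_1=1$ outside $B_2$. By (b), the last integral in \eqref{energy} is $O(h^{N-1}+h^N\|T_h^{-1}\|^2)$. This tends to $0$ with $h$ in both settings.

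The function $\A(u)-\A(u_0)=\mu-\Phi(\cdot,\Delta u)$ lies between $0$ and $\mu$, and it vanishes outside $\mathcal O$. Also $\mu\in L^1$, because $N>1$. Finally, on $\mathcal O$ some $\lambda_i$ is less than $1/K$, so $\mathcal E\geq K/2$ there. Hence
\begin{equation}\label{E}
E\leq\int_{\mathcal O}\mu\,v^+<\infty,\qquad|\mathcal O|\leq2E/K .
\end{equation}

\smallskip
\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}\label{claim}
v\leq C\max\{H,E^{1/N}\}\quad\text{in }\Omega\setminus\{0\}.
\end{equation}
Let $B=B_{1/2}(e_1)$ and $B'=B_{1/8}(e_1+e_n/4)$. Fix $\lambda\in(0,1)$ with $T_\lambda B'\subset B$. Fix a small $h_0<1$ such that $T_hB'\subset\Omega$ for all $h\leq h_0$. Put
\[h_j=\lambda^jh_0,\qquad v_j=v\circ T_{h_j},\qquad G_j=B\cap T_{h_j}^{-1}\Omega,\qquad\delta_j=E^{1/2}h_j^{1-N/2}.\]
Each $G_j$ is convex and contains both $B'$ and $T_\lambda B'$. Since $|v|\leq C$, the claim follows once we show that $v\leq Ch_k$ on $\Omega\cap\{H\leq h_k\}$ whenever $E\leq h_k^N$. Fix such a $k$, and note that $\delta_k\leq h_k$.

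From $|\lambda_i-1|\leq\mathcal E+\sqrt{\mathcal E}$ we get
\[-(\mathcal E+\sqrt{\mathcal E})D^2u_0\leq D^2v\leq(\mathcal E+\sqrt{\mathcal E})D^2u_0 .\]
By (b), for $j\leq k$,
\[\int_{G_j}|D^2v_j|\leq Ch_j\big(Eh_j^{-N}+(Eh_j^{-N})^{1/2}\big)\leq C\delta_j .\]
The Poincar\'e inequality on convex sets provides affine functions $l_j$ with $\|v_j-l_j\|_{W^{1,1}(G_j)}\leq C\delta_j$. Since $v_j=v_{j-1}\circ T_\lambda$, a comparison on $B'$ shows that the coefficients of $l_j-l_{j-1}\circ T_\lambda$ are at most $C\delta_j$ in absolute value.

The coefficients of $l_0$ are likewise at most $C\delta_0$. To see this, remove from $\Omega$ a small closed ball around $0$, leaving a connected Lipschitz domain $\Omega'\supset T_{h_0}G_0$. The function $v$ vanishes on $\p\Omega\cap\p\Omega'$, and no nonzero affine function does. Hence $\|v\|_{W^{1,1}(\Omega')}\leq C\|D^2v\|_{L^1(\Omega')}\leq CE^{1/2}$.

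Summing over $j$, and using $\delta_j=\lambda^{(k-j)(N/2-1)}\delta_k$, we obtain
\[|l_k(0)|\leq C\delta_k\sum_{i=0}^k\lambda^{i(N/2-1)},\qquad|Dl_k|\leq C\delta_k\sum_{i=0}^k\|T_{\lambda^i}\|\,\lambda^{i(N/2-1)} .\]
In case (I) both sums are bounded, because $N>2$. In case (B) we have $\|T_{\lambda^i}\|\leq C(1+i)\lambda^{i/2}$, so the second sum is bounded, because $n\geq3$. In that case, moreover, the segment descending from a point of $G_k$ in the direction $-e_n$ meets $T_{h_k}^{-1}\p\Omega$ before it leaves $B$. Since $v_k=0$ there, $\int_{G_k}|v_k|\leq\int_{G_k}|Dv_k|$. In both cases we conclude that
\[\|v_k\|_{W^{1,1}(G_k)}\leq C\delta_k\leq Ch_k .\]

By (b), there is therefore a point of $G_k$ at which $u\circ T_{h_k}$ and its gradient are bounded by $Ch_k$. The tangent plane of this convex function at that point shows that $u\geq-Ch_k$ on $\Omega\cap\{H\leq h_k\}$. Together with $u_0\leq CH$, this proves \eqref{claim}.

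\smallskip
\emph{Step 3: the contradiction.} Since $|\{H<h\}|=|B_1|h^N$ and $N>1$, we have $\int_{\mathcal O}H^{-1}\leq C|\mathcal O|^{1-1/N}$. Then \eqref{scal}, \eqref{E} and \eqref{claim} give
\[E\leq C|\mathcal O|+CE^{1/N}|\mathcal O|^{1-1/N}\leq CK^{\frac1N-1}E .\]
If $K$ is chosen large, this forces $E=0$. So $D^2u=D^2u_0$ in $\Omega\setminus\{0\}$, which is impossible because $\Delta u_0$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_non}]
We construct $u_0$ as in Proposition \ref{prop_rig}. For (i) and (ii), translate so that $0\in\Omega$. It then suffices to find $\M$ as in (I) and $u_0\in C^\infty(\R^n\setminus\{0\})$ with
\begin{equation}\label{goal}
u_0\circ T_h=hu_0,\qquad D^2u_0>0,\qquad\A(u_0)<0 .
\end{equation}

\smallskip
\emph{Proof of (i).} Write $x=(x_1,y)$ with $y\in\R^m$, where $m=n-1\geq17$. For small $\e>0$, let
\[\rho=|y|,\qquad R=(x_1^2+\rho^8)^{1/2},\qquad a=\frac1{1+\e},\qquad g=aR^{1+\e}.\]
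Let $\M=a\operatorname{diag}(1,\frac14,\dots,\frac14)$. Then (I) holds and $g\circ T_h=hg$. The exponent $1/(2a-1)=(1+\e)/(1-\e)$ is less than $k$ for small $\e$. We first verify \eqref{goal} for $g$ off the $x_1$-axis, and then modify $g$ to deal with the axis.

\smallskip
\emph{Off the axis.} Let $\rho>0$, and put
\[\kappa=1-\e,\qquad p=\rho^8/R^2,\qquad J=\e+\tfrac37\kappa p,\qquad s=1-\e/J .\]
Both $p$ and $s$ lie in $[0,1]$. With $S=R^2/2$, we have
\[D^2g=R^{-\kappa}\big(D^2S-\kappa R^{-2}DS\otimes DS\big).\]
The eigenvalues of $D^2S$ are $1$, $28\rho^6$, and $4\rho^6$ with multiplicity $m-1$. The vector field $V=(D^2S)^{-1}DS=(x_1,y/7)$ satisfies $1-\kappa R^{-2}DS\cdot V=J>0$. Hence $D^2g>0$, and
\begin{gather*}
(D^2g)^{-1}=R^\kappa\Big((D^2S)^{-1}+\frac{7s}{3\rho^8}V\otimes V\Big),\\
\ell=-\log\det D^2g=n\kappa\log R-6m\log\rho-\log J+\text{const}.
\end{gather*}

Let $X=x_1\p_1$ and $Y=\rho\p_\rho$, so that $V=X+Y/7$ as a derivation. Then $X\log R=1-p$ and $Y\log R=4p$. On functions of $(p,s)$,
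\[X=-2(1-p)\mathcal D,\qquad Y=8(1-p)\mathcal D,\qquad\text{where }\mathcal D=p\,\p_p+s(1-s)\p_s .\]
Since $\mathcal D\log J=s$, we obtain
\[\ell_1=\frac{x_1}{R^2}(n\kappa+2s),\quad Y\ell=4n\kappa p-6m-8s(1-p),\quad V\ell=(1-p)(n\kappa+2s)+\tfrac17Y\ell .\]
By \eqref{forms}, $\A(g)$ is the divergence of
\[R^\kappa\Big(\ell_1e_1+\frac{Y\ell}{28\rho^8}(0,y)+\frac{7s\,V\ell}{3\rho^8}V\Big).\]
Therefore $\A(g)=R^\kappa\rho^{-8}Q(p,s,\e)$, where $Q$ is the polynomial
\begin{align*}
Q={}&p\,\big[1+(\kappa-2)(1-p)+X\big](n\kappa+2s)+\tfrac1{28}\big[m-8+4\kappa p+Y\big](Y\ell)\\
&+\tfrac73\big[\tfrac{m-1}7+\kappa(1-\tfrac37p)+V\big](s\,V\ell).
\end{align*}
We have $p(1-s)=p\e/J\leq7\e/(3\kappa)$. By continuity, $\A(g)<0$ for small $\e$ provided that $Q(p,1,0)<0$ and $Q(0,s,0)<0$ for all $p,s\in[0,1]$. The field $\mathcal D$ is tangent to the lines $s=1$ and $p=0$, so we may restrict to each line before differentiating.

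For $\e=0$ and $s=1$, we have $Y\ell=4(m+3)p-6m-8$ and $7V\ell=m+13-3(m+3)p$. Hence
\begin{align*}
Q(p,1,0)={}&(m+3)p^2+\tfrac1{14}\big[-3m^2+20m+32+(2m^2-6m-16)p-8(m+3)p^2\big]\\
&+\tfrac1{21}\big[m^2+19m+78-(3m^2+12m+39)p-9(m+3)p^2\big]\\
={}&-\tfrac16(m^2-14m-36)-(m+3)p .
\end{align*}
This is negative because $m\geq17$.

For $\e=0$ and $p=0$, we have $Y\ell=-6m-8s$ and $7V\ell=m+7+6s$. Hence
\begin{align*}
Q(0,s,0)={}&-\tfrac1{28}\big[(m-8)(6m+8s)+64s(1-s)\big]\\
&+\tfrac s{21}\big[(m+6)(m+7+6s)-6(1-s)(m+7+12s)\big]\\
\leq{}&-\tfrac1{28}(m-8)(6m+8s)+\tfrac s{21}(m+6)(m+13).
\end{align*}
The last expression is affine in $s$. It is negative at $s=0$, and at $s=1$ it equals $Q(0,1,0)<0$. We now fix $\e$ so small that $\A(g)<0$ off the axis.

\smallskip
\emph{Near the axis.} For $\eta>0$, let
\[g_\eta=g+\tfrac12R^{\e-1}\big[(\rho^2+\eta^2R^{1/2})^4-\rho^8\big].\]
This function is smooth in $\R^n\setminus\{0\}$, and $g_\eta\circ T_h=hg_\eta$. We claim that $u_0=g_\eta$ satisfies \eqref{goal} for small $\eta$.

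If not, there are $\eta_j\to0$ and points $x^j$ with $R(x^j)=1$ at which one of the two inequalities fails. Since $g_\eta\to g$ in $C^4_{\rm loc}(\R^n\setminus\{0\})$, these points approach the axis. By homogeneity and evenness in $x_1$, we may replace them by points $(1,y^j)$ with $y^j\to0$. Near $(1,0)$,
\[g_\eta=ax_1^{1+\e}+\tfrac12x_1^{\e-1}(\rho^2+\eta^2x_1^{1/2})^4+\rho^8f(x,\eta),\]
where $f$ is smooth and vanishes when $y=0$ and $\eta=0$.

Let $\tau_j^2=|y^j|^2+\eta_j^2$. Along a subsequence, $(y^j,\eta_j)/\tau_j$ converges to a unit vector $(\hat y,\hat\eta)$, and
\[\tau_j^{-8}\big[g_{\eta_j}(1+\tau_j^4x_1,\tau_jy)-a-\tau_j^4x_1\big]\longrightarrow\hat g=\tfrac\e2x_1^2+\tfrac12(|y|^2+\hat\eta^2)^4\]
in $C^4_{\rm loc}(\R^n)$. Both inequalities in \eqref{goal} are invariant under these rescalings. So we reach a contradiction once we check them for $\hat g$ at $(0,\hat y)$.

Put $t=|y|^2$, $b_1=t+\hat\eta^2$ and $b_2=7t+\hat\eta^2$. Both $b_1$ and $b_2$ are positive at $\hat y$. The eigenvalues of $D^2\hat g$ are $\e$, $4b_1^2b_2$, and $4b_1^3$ with multiplicity $m-1$, so $D^2\hat g>0$ there. By \eqref{forms},
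\[\A(\hat g)=-\tfrac12\dv_y\big(W(t)y\big),\qquad\text{where }W=\frac{3m-1}{b_1^3b_2}+\frac7{b_1^2b_2^2}.\]
Since $tW'\geq-4W$, we get $\A(\hat g)\leq-\frac12(m-8)W<0$. This proves the claim, and with it (i).

\smallskip
\emph{A perturbation formula for (ii) and (iii).} Let $\M=\frac12(I_n+\sigma\D)$, where $\D$ is a fixed matrix and $\sigma>0$ is small. Below, $O(\sigma^2)$ is understood in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$. Differentiating $|T_H^{-1}x|=1$ in $\sigma$ gives
\[H=|x|^2-2\sigma(x\cdot\D x)\log|x|+O(\sigma^2).\]
Let $q\in C^\infty(\R^n\setminus\{0\})$ be homogeneous of degree two, and set $g=H\big(\frac12+\sigma q(T_H^{-1}x)\big)$. Then $g\circ T_h=hg$, and
\[g=\tfrac12|x|^2+\sigma\phi+O(\sigma^2),\qquad\text{where }\phi=q-(x\cdot\D x)\log|x| .\]
Any function with this expansion has positive definite Hessian on the unit sphere for small $\sigma$. By \eqref{forms}, it also satisfies $\A=-\sigma\Delta^2\phi+O(\sigma^2)$. A direct computation gives
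\begin{equation}\label{bilap}
\Delta^2\phi=\Delta^2q+2n\big[(n+2)\,x\cdot\D x-2\tr\D\big]\quad\text{on }|x|=1 .
\end{equation}

\smallskip
\emph{Proof of (ii).} Take $q=0$ and $\D=\operatorname{diag}(\frac14,-1,\dots,-1)$. The bracket in \eqref{bilap} is at least $n-\frac92>0$. So for small $\sigma$, the function $u_0=g$ satisfies \eqref{goal} on the unit sphere, and by homogeneity everywhere. Setting (I) holds, with $a=\frac12+\frac\sigma8$ and $N=\frac n2+O(\sigma)>2$.

\smallskip
\emph{Proof of (iii).} Take $\D x=-x_ne_1$, as in (B), and $q=-Ax_n|x|+x_n^4|x|^{-2}$. Then
\[\Delta\phi=(n+2)\frac{x_1x_n}{|x|^2}-A(n+1)\frac{x_n}{|x|}+\Delta\big(x_n^4|x|^{-2}\big).\]
This is homogeneous of degree zero and vanishes on $\{x_n=0\}$. On the unit sphere,
\[\Delta^2\phi=x_n\big[A(n^2-1)-2n(n+2)x_1\big]+\Delta^2\big(x_n^4|x|^{-2}\big),\]
and the last term equals $24$ where $x_n=0$. Fix $A$ so large that $\Delta^2\phi>0$ on the closed upper unit hemisphere.

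Let $f=1+\sigma(\Delta\phi)(T_H^{-1}x)$. Then $f\circ T_h=f$ and $f=\det D^2g+O(\sigma^2)$. On $\{x_n=0\}$ we have $f=1$ and $g=|x'|^2/2$.

It remains to bend the boundary and to make the determinant constant along it. For a map $\Psi$, write $z$ for its last component, put $\tilde g=g\circ\Psi$, and define
\[\mathcal U(\Psi)=\tilde g+\frac{z^2}2\cdot\frac{(f\circ\Psi)/\det D^2\tilde g-1}{\tilde g^{ij}z_iz_j}.\]
Then $\mathcal U(\mathrm{id})=g+O(\sigma^2)$, and $\mathcal U(\mathrm{id})\circ T_h=h\,\mathcal U(\mathrm{id})$. Fix $\sigma$ so small that $g$ and $\mathcal U(\mathrm{id})$ have positive definite Hessians in $\R^n\setminus\{0\}$, and that $\A(\mathcal U(\mathrm{id}))<0$ on the closed upper unit hemisphere.

Now take $\Psi(x)=(x',x_n-|x'|^2)$ and $u_0=\mathcal U(\Psi)$. Since $\det T_h=h^{n/2}$ and $(T_hx)_n=h^{1/2}x_n$, we have
\[h^{-1}u_0\circ T_h=\mathcal U(\Psi_h),\qquad\text{where }\Psi_h=T_h^{-1}\circ\Psi\circ T_h=\mathrm{id}+O(h^{1/2}|\log h|^3)\]
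in $C^\infty_{\rm loc}$. Hence $u_0$ is well defined and smooth in a punctured ball $B_r\setminus\{0\}$, and (b) holds. After decreasing $r$, we have $D^2u_0>0$ and $\A(u_0)<0$ in $(B_r\setminus\{0\})\cap\{x_n\geq0\}$.

On the paraboloid $\{z=0\}$ we have $u_0=|x'|^2/2$. There, $D^2u_0$ is a rank-one perturbation of $D^2\tilde g$ in the direction $Dz$, and the formula for the determinant of such a perturbation gives $\det D^2u_0=f\circ\Psi=1$.

Finally, let $\Omega=\{|x'|^2<x_n-\vartheta(x_n)\}$. Here $\vartheta$ is smooth, $\vartheta=0$ on $(-\infty,\delta]$, $\vartheta''>0$ on $(\delta,\infty)$, and $\vartheta(2\delta)>2\delta$. This domain is smooth and uniformly convex, and it coincides with $\{x_n>|x'|^2\}$ near $0$. For small $\delta$, $\bom\subset B_r$, so (a) holds. Near $0$, the boundary values of $u_0$ and $(\det D^2u_0)^{-1}$ are $|x'|^2/2$ and $1$, so (c) holds as well. Proposition \ref{prop_rig} now gives (iii).
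\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abreu, K\"ahler geometry of toric varieties and extremal metrics, \emph{Internat. J. Math.} 9 (1998), 641--651.

\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge--Amp\`ere equation, \emph{Amer. J. Math.} 119 (1997), 423--465.

\bibitem{CW} A. Chau and B. Weinkove, Monge--Amp\`ere functionals and the second boundary value problem, \emph{Math. Res. Lett.} 22 (2015), 1005--1022.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization, arXiv:2610.02071.

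\bibitem{CWZ} G. Cui, L. Wang and B. Zhou, Local potential and H\"older estimates for the linearized Monge--Amp\`ere equation, arXiv:2511.03426.

\bibitem{GL} C. Gu and N. Q. Le, A Green's function approach to linearized Monge--Amp\`ere equations in divergence form and application to singular Abreu type equations, arXiv:2511.15621.

\bibitem{KLWZ} Y. H. Kim, N. Q. Le, L. Wang and B. Zhou, Singular Abreu equations and linearized Monge--Amp\`ere equations with drifts, \emph{J. Eur. Math. Soc.} 28 (2026), 4105--4148.

\bibitem{Le16} N. Q. Le, $W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, \emph{J. Differential Equations} 260 (2016), 4285--4300.

\bibitem{Le20} N. Q. Le, Singular Abreu equations and minimizers of convex functionals with a convexity constraint, \emph{Comm. Pure Appl. Math.} 73 (2020), 2248--2283.

\bibitem{Le21} N. Q. Le, On singular Abreu equations in higher dimensions, \emph{J. Anal. Math.} 144 (2021), 191--205; arXiv:1905.09696.

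\bibitem{Le24} N. Q. Le, \emph{Analysis of Monge--Amp\`ere Equations}, Graduate Studies in Mathematics 240, Amer. Math. Soc., 2024.

\bibitem{LS} N. Q. Le and O. Savin, Boundary regularity for solutions to the linearized Monge--Amp\`ere equations, \emph{Arch. Ration. Mech. Anal.} 210 (2013), 813--836.

\bibitem{LZ} N. Q. Le and B. Zhou, Solvability of a class of singular fourth order equations of Monge--Amp\`ere type, \emph{Ann. PDE} 7 (2021), Paper No. 13.

\bibitem{RC} J.-C. Rochet and P. Chon\'e, Ironing, sweeping, and multidimensional screening, \emph{Econometrica} 66 (1998), 783--826.

\bibitem{S} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation, \emph{J. Amer. Math. Soc.} 26 (2013), 63--99.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations, \emph{Ann. of Math.} 167 (2008), 993--1028.

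\bibitem{W} X.-J. Wang, Some counterexamples to the regularity of Monge--Amp\`ere equations, \emph{Proc. Amer. Math. Soc.} 123 (1995), 841--845.

\end{thebibliography}

\end{document}
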